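\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\R^{2\times2}_{\mathrm{sym}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Quasiconvexity on symmetric matrices\\ by the second derivative test}}
\author{Claude}
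\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Guerra's theorem that the Burkholder function, and each of Sz\'ekelyhidi's separating functions, is quasiconvex on symmetric matrices. The inequality is the second derivative test at a minimum point of an explicit function of finitely many variables.
\end{abstract}

\section{Introduction}

A real $2\times2$ matrix $A$ acts on $\C\simeq\R^2$ by $Az=a_+z+a_-\bar z$ for a unique pair of complex numbers, which we record as $A\equiv(a_+,a_-)$. Its operator norm is $|A|=|a_+|+|a_-|$. The integrand of Burkholder \cite{Burkholder} and \v Sver\'ak \cite{Sverak90} is
\begin{equation}
\label{eq:L}
L(A)\equiv
\begin{cases}
\det A&\text{if }|A|\leq1,\\
2|a_+|-1&\text{if }|A|>1.
\end{cases}
\end{equation}

This note gives a proof by elementary calculus of the following result of Guerra \cite[Theorem~1.1]{Guerra}:

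\begin{theorem}
\label{thm:L}
If $A\in\R^{2\times2}$ and $u\in C_c^\infty(\R^2)$, then
\[
\int_{\R^2}\bigl[L(A+\D^2u)-L(A)\bigr]\dd x\dd y\geq0.
\]
\end{theorem}

Guerra obtains this as a special case of the same inequality for the separating functions $L_\Gamma$ of Sz\'ekelyhidi \cite{Szekelyhidi}, and it is the general inequality that we prove, see Theorem~\ref{thm:main}. Theorem~\ref{thm:L} passes to the Burkholder functions $B_p$ through the integral formulas of \cite{BMS}, and it yields sharp bounds for the Beurling--Ahlfors transform of real-valued functions. These consequences are derived in \cite[\S6]{Guerra}.

The proof in \cite{Guerra} builds on \cite{Sverak92} and counts separating saddle points. It uses Morse theory, the topological degree, the area formula and the Jordan curve theorem. The simplest earlier proof of Theorem~\ref{thm:L} that we know, and the closest to ours, is due to Agazzi et al.\ \cite{Agazzi}. They show that $L$ is quasiconvex on all of $\R^{2\times2}$, which settles the Iwaniec conjecture, and they announce an extension to separating functions. Their method is to project one component of the test map, in $L^2$, onto the $1$-Lipschitz functions of two variables. The main work is to describe this projection \cite[Lemma~4]{Agazzi}. Almost everywhere, its gradient either agrees with the original gradient or has length one; this rests on a variational inequality, Rademacher's theorem, a comparison with cones, and the vanishing of gradients on level sets. An energy inequality is then obtained from difference quotients. See also \cite{BHV}, where sharp weak-type bounds for Hessians are deduced from an obstacle problem.

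We share with \cite{Agazzi} the idea of a least-squares approximation under a slope constraint. For Hessians, however, it is enough to approximate along one line, sampled at finitely many points, and then \emph{the minimizer need not be described at all}. We use no Euler--Lagrange condition, no contact set and no derivative of a non-smooth function. Instead, through an arbitrary point of the constraint set we draw an explicit parabola, and we differentiate twice along it. The only other tools are summation by parts and Riemann sums. The argument treats all $L_\Gamma$ at once. It does not recover the inequality of \cite{Agazzi} for test maps which are not gradients.

\medskip

Here is an informal outline for $L$ and $A=0$. Put $F\equiv L-\det$ and regard $u$ as periodic. An integration by parts shows that, for $w$ periodic in $x$,
\begin{equation}
\label{eq:slice}
\frac{\mathrm d^2}{\mathrm dy^2}\,\frac12\int w_x^2\dd x=-\int\det\D^2w\dd x.
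\end{equation}
We use this with $w=u-v$, where $|v_{xx}|\leq1$. If $v$ is given on one horizontal line, we may still choose $v_{xy}$ and $v_{yy}$ on that line. Where $v_{xx}=\pm1$, choose them so that $\D^2v=\pm\Id$. Elsewhere, let $v_{xy}=u_{xy}$ and let $v_{yy}$ be the point of $[-1,1]$ nearest to $u_{yy}$. In both cases
\[
-\det(\D^2u-\D^2v)\leq F(\D^2u).
\]
Formally the constraint persists on nearby lines, because $v_{yy}$ is maximal where $v_{xx}=1$ and minimal where $v_{xx}=-1$. So, if $d(y)$ is half the squared $L^2$ distance from $u_x(\cdot,y)$ to the $1$-Lipschitz functions, we expect that
\[
d''(y)\leq\int F(\D^2u(x,y))\dd x,
\]
and the left-hand side has mean zero. The choices just made are discontinuous in $x$. This is harmless once $x$ is restricted to a grid, as it will be in Section~\ref{sec:test}.

\subsection*{Notation}

For $A\equiv(a_+,a_-)$ we have $\det A=|a_+|^2-|a_-|^2$. The matrix $A$ is symmetric exactly when $a_+$ is real, and then $a_+=\frac12\tr A$. For symmetric matrices, $P<Q$ means that $Q-P$ is positive definite. Points of the plane are written $(x,y)$, and vectors in $\R^N$ carry the Euclidean norm.

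\section{Separating functions}
\label{sec:sep}

Fix a Jordan curve $\gamma\subset\C$ with interior $\Omega$, and a $1$-Lipschitz map $H\colon\C\to\C$. Set
\[
\Gamma\equiv\{(z,H(z)):z\in\gamma\}\subset\R^{2\times2},
\qquad
S(A)\equiv\max_{B\in\Gamma}\bigl(-\det(A-B)\bigr).
\]
The separating function of $\Gamma$, see \cite{Szekelyhidi} and \cite[\S3]{Guerra}, is
\begin{equation}
\label{eq:LGamma}
L_\Gamma(A)\equiv\det A+
\begin{cases}
\max\{0,S(A)\}&\text{if }a_+\in\overline\Omega,\\
S(A)&\text{if }a_+\notin\Omega.
\end{cases}
\end{equation}
It is continuous. Indeed, $S$ is continuous since $\Gamma$ is compact, and the two branches agree when $a_+\in\gamma$, since then $S(A)\geq|a_--H(a_+)|^2\geq0$.

\begin{example}
\label{ex:L}
If $\gamma$ is the unit circle and $H=0$, then
\[
S(A)=|a_-|^2-(1-|a_+|)^2=2|a_+|-1-\det A.
\]
For $|a_+|\leq1$ this is positive exactly when $|A|>1$. Hence $L_\Gamma$ is the integrand \eqref{eq:L}.
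\end{example}

Theorem~\ref{thm:L} is therefore contained in the next statement, which is \cite[Theorem~3.3]{Guerra}.

\begin{theorem}
\label{thm:main}
If $\Gamma$ is as above, $A\in\R^{2\times2}$ and $u\in C_c^\infty(\R^2)$, then
\[
\int_{\R^2}\bigl[L_\Gamma(A+\D^2u)-L_\Gamma(A)\bigr]\dd x\dd y\geq0.
\]
\end{theorem}

\section{A consequence of the second derivative test}
\label{sec:test}

Only two points of $\Gamma$ will play a role, so we first prove an inequality involving just two matrices.

\begin{proposition}
\label{prop:two}
Let $P<0<Q$ be symmetric matrices. Let $F\colon\Sym\to\R$ be continuous, with $F(0)=0$ and
\begin{align}
F(X)&\geq\max\{-\det(X-P),\,-\det(X-Q)\}&&\text{for all }X,\label{eq:F1}\\
F(X)&\geq0&&\text{if }P<X<Q.\label{eq:F2}
\end{align}
Then $\int_{\R^2}F(\D^2u)\dd x\dd y\geq0$ for all $u\in C_c^\infty(\R^2)$.
\end{proposition}

The hypotheses imply one more lower bound for $F$.

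\begin{lemma}
\label{lem:clip}
In the setting of Proposition~\ref{prop:two}, let $X=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, let $\sigma\in[P_{11},Q_{11}]$, and let $\tau$ be the point of $[P_{22},Q_{22}]$ nearest to $c$. Then $(\sigma-a)(c-\tau)\leq F(X)$.
\end{lemma}

\begin{proof}
If $c>Q_{22}$, then $(\sigma-a)(c-\tau)\leq(Q_{11}-a)(c-Q_{22})\leq-\det(X-Q)\leq F(X)$. If $c<P_{22}$, the same holds with $P$ in place of $Q$. Otherwise $\tau=c$, and we need $F(X)\geq0$. By \eqref{eq:F1} we may assume that $X-P$ and $Q-X$ have positive determinants. Their $(2,2)$ entries are non-negative, so both are positive definite and \eqref{eq:F2} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The statement is invariant under rotations of the plane, so we may assume that $Q-P$ is diagonal, and we write $r\equiv P_{12}=Q_{12}$. After translating $u$ and replacing it by $\lambda^{-2}u(\lambda\,\cdot)$, we may also assume that it is supported in $(0,1)^2$. We extend it $\Z^2$-periodically.

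\medskip
\noindent\textbf{Step 1: the minimum.}
Let $N\geq3$, and index vectors in $\R^N$ by $i\in\Z/N\Z$. The differences $(\delta^+v)_i\equiv N(v_{i+1}-v_i)$ and $(\delta^-v)_i\equiv N(v_i-v_{i-1})$ satisfy $v\cdot\delta^-w=-(\delta^+v)\cdot w$. Put $U_i(y)\equiv u(i/N,y)$ and
\[
f\equiv\delta^-U,\qquad a\equiv\delta^+f,\qquad b\equiv f',\qquad c\equiv U'',\qquad
X_i\equiv\begin{pmatrix}a_i&b_i\\b_i&c_i\end{pmatrix},
\]
so that $f''=\delta^-c$. By Taylor's theorem, $X_i(y)=\D^2u(i/N,y)+O(1/N)$ uniformly, and $|b_{i+1}-b_i|\leq C/N$ with $C\equiv\max|u_{xxy}|$. Set
\[
m(y)\equiv\sum_iF(X_i(y)),\qquad\overline m\equiv\int_0^1m(y)\dd y.
\]
Since $F$ is continuous, $\overline m/N\to\int_{(0,1)^2}F(\D^2u)\dd x\dd y$ as $N\to\infty$. It thus suffices to prove that
\begin{equation}
\label{eq:goal}
\overline m\geq-C^2.
\end{equation}

As $m-\overline m$ has mean zero, there is a $1$-periodic $\psi\in C^2(\R)$ with $\psi''=m-\overline m$. Consider
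\[
E(y,g)\equiv\tfrac12|f(y)-g|^2-\psi(y),
\qquad
K\equiv\{g\in\R^N:P_{11}\leq(\delta^+g)_i\leq Q_{11}\text{ for all }i\}.
\]
The set $K$ is closed and contains $0$, while $E$ is continuous, periodic in $y$ and coercive in $g$. So $E$ attains its minimum over $\R\times K$ at some point $(y_0,g)$. From now on $a,b,c,X_i$ are evaluated at $y_0$.

\medskip
\noindent\textbf{Step 2: a parabola in $K$.}
Write $\sigma\equiv\delta^+g$. Call an index $i$ \emph{tight} if $\sigma_i\in\{P_{11},Q_{11}\}$, and \emph{slack} otherwise. Define $\tau\in[P_{22},Q_{22}]^N$ by
\[
\tau_i\equiv
\begin{cases}
P_{22}&\text{if }\sigma_i=P_{11},\\
Q_{22}&\text{if }\sigma_i=Q_{11},\\
\text{the point of $[P_{22},Q_{22}]$ nearest to $c_i$}&\text{if $i$ is slack}.
\end{cases}
\]
Split the cycle $\Z/N\Z$ into blocks by cutting between $i$ and $i+1$ for each slack $i$; if there is no cut, the cycle is a single block. On each block let $\beta\in\R^N$ be constant, equal to the point of $[\min b_j,\max b_j]$ nearest to $r$, where $j$ runs over the block. Then
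\begin{equation}
\label{eq:beta}
|b_i-\beta_i|\leq|b_i-r|\quad\text{for all }i,
\qquad
\sum_{i\text{ slack}}(b_i-\beta_i)^2\leq C^2.
\end{equation}
The first bound holds because $\beta_i$ lies between $b_i$ and $r$. For the second, a block of $k$ indices contains at most one slack index, $|b_i-\beta_i|\leq Ck/N$ on that block, and the numbers $k/N$ add up to $1$.

We claim that
\[
g(t)\equiv g+t\beta+\tfrac12t^2\delta^-\tau\in K\qquad\text{for all small }|t|.
\]
The constraints which are strict at $t=0$ persist by continuity. If $i$ is tight, then $\beta_{i+1}=\beta_i$, so
\[
(\delta^+g(t))_i=\sigma_i+\tfrac12t^2N^2(\tau_{i+1}-2\tau_i+\tau_{i-1}).
\]
If $\sigma_i=Q_{11}$, then $\tau_i$ is a largest entry of $\tau$ and the last term is non-positive. If $\sigma_i=P_{11}$, then $\tau_i$ is a smallest entry and the last term is non-negative. This proves the claim.

\medskip
\noindent\textbf{Step 3: the second derivative.}
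The function $t\mapsto E(y_0+t,g(t))$ has a local minimum at $t=0$. Differentiating twice and summing by parts, as in \eqref{eq:slice}, we find
\begin{equation}
\label{eq:test}
\begin{aligned}
m(y_0)-\overline m=\psi''(y_0)
&\leq|b-\beta|^2+(f(y_0)-g)\cdot\delta^-(c-\tau)\\
&=\sum_i\bigl[(b_i-\beta_i)^2+(\sigma_i-a_i)(c_i-\tau_i)\bigr].
\end{aligned}
\end{equation}
If $i$ is tight, the first bound in \eqref{eq:beta} shows that the $i$-th summand is at most $-\det(X_i-P)$ or $-\det(X_i-Q)$, and hence at most $F(X_i)$. If $i$ is slack, the summand is at most $(b_i-\beta_i)^2+F(X_i)$ by Lemma~\ref{lem:clip}. By the second bound in \eqref{eq:beta}, the sum in \eqref{eq:test} is therefore at most $m(y_0)+C^2$, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to choose $P$ and $Q$. Both the division into cases and the choice of two points of $\Gamma$ are taken from \cite[\S5]{Guerra}.

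\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Case 1: $L_\Gamma(A)=\det A+S(A)$.}
Let $B\in\Gamma$ attain the maximum defining $S(A)$. The affine function $X\mapsto\det X-\det(X-B)$ lies below $L_\Gamma$ and agrees with it at $A$. Since $\D^2u$ has integral zero, the inequality follows.

\medskip
\noindent\textbf{Case 2: $L_\Gamma(A)\neq\det A+S(A)$.}
By \eqref{eq:LGamma} we have $a_+\in\Omega$, $S(A)<0$ and $L_\Gamma(A)=\det A$. Let $(p,q)$ be the component of $\{s\in\R:a_++s\in\Omega\}$ which contains $0$, and set
\[
P\equiv\bigl(p,H(a_++p)-a_-\bigr),\qquad Q\equiv\bigl(q,H(a_++q)-a_-\bigr).
\]
These matrices are symmetric, and $A+P,\,A+Q\in\Gamma$. Their determinants are at least $-S(A)>0$ and their traces are $2p<0<2q$, so $P<0<Q$.

For $X\in\Sym$ let $F(X)\equiv L_\Gamma(A+X)-\det(A+X)$. This function is continuous and vanishes at $0$, and \eqref{eq:F1} holds because $F(X)\geq S(A+X)$. If $P<X<Q$, then $p<\frac12\tr X<q$, so the conformal part $a_++\frac12\tr X$ of $A+X$ lies in $\Omega$; this gives \eqref{eq:F2}. Proposition~\ref{prop:two} now yields
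\[
\int_{\R^2}\bigl[L_\Gamma(A+\D^2u)-L_\Gamma(A)\bigr]\dd x\dd y
\geq\int_{\R^2}\bigl[\det(A+\D^2u)-\det A\bigr]\dd x\dd y,
\]
and the right-hand side vanishes by integration by parts.
\end{proof}

\end{document}
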